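\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\hyp}{\mathrm{hyp}}
\newcommand{\OL}{\mathrm{O}^+(L)}
\newcommand{\tO}{\widetilde{\mathrm{O}}}
\newcommand{\tS}{\tilde{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}

\title{The rings of higher-rank duality invariants and of\\ triality invariants of signature $(2,14)$}
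\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sakai identified the ring of $D_4$ triality invariants with the covariant ring of a binary cubic and a binary quadratic. We extend this theorem to every rank $r$. Duality invariants of rank $r$ are Siegel modular forms on the hyperelliptic locus that depend polynomially on $r+3$ masses. We identify their ring with a ring of invariants of a Seiberg--Witten curve of genus $r$, and obtain a dimension formula and the optimal lower bound for the ratio of weight to degree. We also show that the covariant ring of a binary nonic and a binary sextic is the ring of triality invariants of a lattice of signature $(2,14)$.
\end{abstract}

\noindent 2020 Mathematics Subject Classification: 11F46, 11F55, 13A50, 14J28

\section{Introduction}

Write $V_n$ for the space of complex binary forms of degree $n$. For three values of $n$ the invariant theory of $V_{3n}\oplus V_{2n}$ is known to describe automorphic forms. For $n=4$ the invariants are the modular forms of the even unimodular lattice $\mathrm{II}_{2,18}$ \cite{OO,NU}. For $n=2$ the covariants are the Weyl invariant $E_8$ weak Jacobi forms \cite{SakaiE8}. For $n=1$ Sakai \cite{Sakai} proved that the covariants are the $D_4$ triality invariants.

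This last theorem comes from a gauge theory of rank one. Sakai asked for a version in rank $r$, involving a subgroup of $\Sp_{2r}(\bbZ)$, Siegel modular forms and a Seiberg--Witten curve of higher genus. He also asked whether any other value of $n$ occurs. We answer both questions.

\begin{thm}[Theorem~\ref{thm:iso}, Corollaries~\ref{cor:dim} and \ref{cor:bound}]\label{thm:A}
Let $r\ge1$. The ring of duality invariants of rank $r$ is isomorphic to the ring spanned by the joint invariants of
\[
(F,G,H)\in V_{r+3}\oplus V_{2r+2}\oplus V_{r-1}
\]
that depend on $G$ only modulo $F$ and whose degrees $(\alpha,\beta,h)$ satisfy $h=\alpha+2\beta\in\frac r2\bbZ$. This ring is finitely generated. The minimum of weight divided by degree, over its nonzero homogeneous elements of positive degree, is $\frac{4(r+2)}{r(r+3)}$ if $r\neq2$ and $\frac{23}{14}$ if $r=2$.
\end{thm}

For $r=1$ this ring strictly contains the $D_4$ triality invariants, and restricting the isomorphism gives Sakai's theorem (Corollary~\ref{cor:sakai}).

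\begin{thm}[Theorem~\ref{thm:K3}]\label{thm:B}
The ring of triality invariants of the lattice $L=\mathrm{II}_{2,10}\oplus D_4(-1)$ is isomorphic to $\bbC[V_9\oplus V_6\oplus\bbC^2]^{\SL_2(\bbC)}$.
\end{thm}

This is the missing case $n=3$. In particular it determines the ring of modular forms for $\OL$ (Corollary~\ref{cor:orth}).

A duality invariant is a function $\varphi(\tau,z)$ which is invariant under a fiber product of $\Sp_{2r}(\bbZ)$ and a Weyl group, and which stays finite when a mass is sent to infinity at a cusp. The definition is modeled on the $\mathrm{SU}(2)^r$ linear quiver theory \cite{Gaiotto}, whose first member is the $N_{\mathrm f}=4$ theory \cite{SW}. Its Seiberg--Witten curve is
\begin{equation}\label{eq:SW}
y^2=G(x)+F(x)H(x).
\end{equation}
Here $F$ encodes the couplings, $G$ modulo $F$ the masses, and $H$ the vacuum. The variable $\tau$ is the limit of the period matrix as $H$ tends to infinity along a ray. No physics is used in the proofs.

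The isomorphism of Theorem~\ref{thm:A} combines Igusa's passage from periods to branch points \cite{Igusa} with the observation that the cusp condition is exactly what makes Lagrange interpolation regular when two nodes collide. To find the structure of the ring, we show that the polynomials in $(F,G)$ that depend on $G$ only modulo $F$ are generated by $F$ and Sylvester sums. Finite generation of this auxiliary ring also follows, for $r\ge2$, from a theorem of Benoist \cite{Benoist}. The filtration by partitions that we use imitates the filtration of Coulomb branch algebras in \cite{BFN}, and Lemma~\ref{lem:mult} uses a K\"unneth argument of the kind found in \cite{ES}.

Theorem~\ref{thm:B} is proved through the period map of elliptic K3 surfaces with an $\mathrm I_0^*$ fiber. The method is that of Vinberg \cite{Vinberg} and of \cite{OO,NU}. We have $L\cong\mathrm{II}_{2,2}\oplus D_{12}(-1)$. The rings of modular forms for $\mathrm{II}_{2,2}\oplus D_l(-1)$ were determined for $l\le8$ (see \cite{Vinberg,CMW}), and rings of forms with prescribed poles for $l\le11$ \cite{WW}. The Heegner divisors that appear below, and the Borcherds relations among them, were studied by Laza and O'Grady \cite{LO}.

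Our results have two limitations. Duality invariants live on the hyperelliptic locus, which is dense in the Siegel space only for $r\le2$. For $r=2$ we determine which of them are holomorphic everywhere (Proposition~\ref{prop:hol}). For $n\ge5$ the elliptic surfaces have geometric genus at least two, the method of Theorem~\ref{thm:B} does not apply, and we make no claim.

Section~\ref{sec:def} defines duality invariants. Section~\ref{sec:iso} constructs the isomorphism and examines ranks one and two. Section~\ref{sec:gen} treats generators and dimensions. Section~\ref{sec:K3}, which can be read independently, proves Theorem~\ref{thm:B}.

\section{Basic properties of duality invariants}\label{sec:def}

\subsection{Hyperelliptic periods}

Fix $r\ge1$ and put $N=r+3$. For $\xi,\eta\in\bbC^2$ write $[\xi,\eta]=\det(\xi,\eta)$. Let $X$ be the set of $\xi=(\xi_1,\dots,\xi_{2r+2})\in(\bbC^2)^{2r+2}$ with $[\xi_i,\xi_j]\ne0$ for all $i<j$. We call a point of $(\bbC^2)^{2r+2}$ a \emph{cusp of type $(i,j)$} if $[\xi_i,\xi_j]$ is the only bracket that vanishes there. With $x=(u,v)$, put
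\[
F(x)=\prod_{i\le N}[x,\xi_i],\qquad H(x)=\prod_{i>N}[x,\xi_i].
\]
For $\xi\in X$ the curve $C_\xi:y^2=FH$ has genus $r$, with holomorphic differentials $\omega_b=u^{r-b}v^{b-1}(v\,du-u\,dv)/y$, $1\le b\le r$. A symplectic basis $(A_a,B_a)$ of $H_1(C_\xi,\bbZ)$ gives
\[
\Omega=\Bigl(\int_{A_a}\omega_b\Bigr),\qquad
\tau=\Bigl(\int_{B_a}\omega_b\Bigr)\Omega^{-1},
\]
and $\tau$ lies in the Siegel upper half-space $\bbH_r$. A change of basis by $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Sp_{2r}(\bbZ)$ replaces $\tau$ by $\gamma\tau$ and multiplies $\det\Omega$ by $J(\gamma,\tau)=\det(c\tau+d)$.

The group $H_1(C_\xi,\bbF_2)$ is canonically the space of even subsets of $\{1,\dots,2r+2\}$ modulo complements. Fix a symplectic basis of this space, and call an integral symplectic basis \emph{admissible} if it reduces to the fixed one. There is a homomorphism $\rho:S_{2r+2}\to\Sp_{2r}(\bbF_2)$ such that $\gamma$ takes admissible bases for $\xi$ to admissible bases for $\sigma\xi$ if and only if $\gamma\equiv\rho(\sigma)\bmod2$. Let $\bbH_r^\hyp$ be the set of all $\tau$ obtained from admissible bases. Then $\bbH_1^\hyp=\bbH_1$, and $\bbH_2^\hyp$ is the complement in $\bbH_2$ of the divisor of products of elliptic curves.

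We use two classical facts.
\begin{itemize}
\item[(H1)] (Torelli; see \cite[Ch.~IIIa, \S8]{Mumford} and \cite{OS}.) The set $\bbH_r^\hyp$ is a complex manifold, and $\tau$ is a submersion onto it from the space of pairs ($\xi$, admissible basis). Two pairs have the same $\tau$ if and only if they are related by an isomorphism of curves coming from $\SL_2(\bbC)$ and rescalings of the $\xi_i$.
\item[(H2)] (\cite[Ch.~III]{Fay}.) Near a cusp $\xi^0$ of type $(i,j)$, choose a symplectic basis in which $A_1$ is the vanishing cycle, and let $\Omega',\tau'$ be its matrices. Then $\Omega'$ is holomorphic and invertible at $\xi^0$, and $q^{1/2}:=e^{\pi i\tau'_{11}}$ is $[\xi_i,\xi_j]$ times a holomorphic unit.
\end{itemize}

\subsection{Definitions}

Let $W(B_N)$ be the group of signed permutations of $z=(z_1,\dots,z_N)$, and let $\bar w\in S_N$ be the image of $w\in W(B_N)$. Using $S_N\times S_{r-1}\subset S_{2r+2}$, form the fiber product
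\[
\cG_r=\{(\gamma,w,\sigma)\in\Sp_{2r}(\bbZ)\times W(B_N)\times S_{r-1}\mid\gamma\equiv\rho(\bar w,\sigma)\bmod2\}.
\]
For $i<j$, let $\mathbf v_{ij}\in\bbC^N$ be the sum of the $i$th and $j$th basis vectors if $j\le N$, and let $\mathbf v_{ij}=0$ otherwise.

\begin{dfn}\label{def:dual}
A \emph{duality invariant} of rank $r$, weight $k\in\bbZ$ and degree $m$ is a holomorphic function $\varphi$ on $\bbH_r^\hyp\times\bbC^N$ such that:
\begin{itemize}
\item[(i)] $\varphi$ is a homogeneous polynomial of degree $m$ in $z$.
\item[(ii)] $\varphi(\gamma\tau,wz)=J(\gamma,\tau)^k\varphi(\tau,z)$ for all $(\gamma,w,\sigma)\in\cG_r$.
\item[(iii)] Let $\xi^0$ be a cusp of type $(i,j)$, and let $\gamma$ take the basis of (H2) to an admissible one. Then for all $z\in\bbC^N$ and $\Lambda\in\bbC$,
\[
J(\gamma,\tau')^{-k}\,\varphi\bigl(\gamma\tau',\,z+q^{-1/2}\Lambda\mathbf v_{ij}\bigr)
\]
stays bounded as $\xi\to\xi^0$.
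\end{itemize}
These functions form a bigraded ring $R^{(r)}=\bigoplus R^{(r)}_{k,m}$.
\end{dfn}

Lemma~\ref{lem:cusp} will show that (iii) does not depend on the choice of bases. Applying (ii) to $\gamma=-1$ and to sign changes, we see that $R^{(r)}_{k,m}=0$ unless
\[
h:=rk/2\quad\text{and}\quad\beta:=m/2
\]
are integers. We assume this from now on.

\begin{lem}\label{lem:Phi}
The formula $\Phi(\xi,z)=(\det\Omega)^{-k}\varphi(\tau,z)$, computed in an admissible basis, is a bijection from the holomorphic functions $\varphi$ satisfying {\rm(i)} and {\rm(ii)} to the holomorphic functions $\Phi$ on $X\times\bbC^N$ that are
\begin{itemize}
\item[\rm(a)] homogeneous polynomials of degree $\beta$ in $z_1^2,\dots,z_N^2$;
\item[\rm(b)] $\SL_2(\bbC)$-invariant and homogeneous of degree $h$ in each $\xi_i$;
\item[\rm(c)] invariant under $S_N\times S_{r-1}$, where $S_N$ permutes the pairs $(\xi_i,z_i)$.
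\end{itemize}
\end{lem}
\begin{proof}
Admissible bases for $\xi$ differ by elements of the principal congruence subgroup $\Gamma(2)$, so $\Phi$ is well defined. The group $\SL_2(\bbC)$ acts on the $\omega_b$ with determinant one, and $\xi_i\mapsto t\xi_i$ multiplies $\det\Omega$ by $t^{-r/2}$. This gives (b). Conversely, if $\Phi$ satisfies (b), then $(\det\Omega)^k\Phi$ descends to $\bbH_r^\hyp\times\bbC^N$ by (H1).

The law (ii) for $(\gamma,w,\sigma)$ is equivalent to $\Phi((\bar w,\sigma)\xi,wz)=\Phi(\xi,z)$. Every pair $(w,\sigma)$ occurs, because reduction modulo $2$ is surjective. Hence (i) and (ii) correspond to (a) and (c).
\end{proof}

\section{Seiberg--Witten curve and isomorphism}\label{sec:iso}

\subsection{Interpolation and cusp condition}

The masses of the curve \eqref{eq:SW} are the residues of $y\,(v\,du-u\,dv)/F$ over the roots of $F$. Explicitly,
\begin{equation}\label{eq:mass}
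z_i^2=G(\xi_i)\prod_{j\le N,\ j\ne i}[\xi_i,\xi_j]^{-2}\qquad(1\le i\le N).
\end{equation}
The right side is $\SL_2(\bbC)$-invariant and has degree $-2$ in each of $\xi_1,\dots,\xi_N$. For $\xi\in X$ the linear map $G\mapsto(z_i^2)$ from $V_{2r+2}$ to $\bbC^N$ is surjective, with kernel $FV_{r-1}$. Given $\Phi$ as in Lemma~\ref{lem:Phi}, let $\Psi(\xi,G)$ be the result of substituting \eqref{eq:mass} into it.

\begin{lem}\label{lem:cusp}
Condition {\rm(iii)} holds at a cusp $\xi^0$ if and only if $\Psi$ extends holomorphically over $\xi^0$.
\end{lem}
\begin{proof}
By (H2), condition (iii) says that $\Phi(\xi,z+q^{-1/2}\Lambda\mathbf v_{ij})$ is bounded. By invariance and homogeneity we may take $\xi_l=(x_l,1)$ for all $l$.

Suppose first that $j>N$. Then the $z_l^2$ are linear forms in $G$ that are holomorphic and linearly independent at $\xi^0$. Both conditions therefore say that the coefficients of $\Phi$ are bounded near $\xi^0$.

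Otherwise we may assume $(i,j)=(1,2)$. Put $\epsilon=x_1-x_2$ and $\tilde G(x)=G(x,1)\prod_{l=3}^N(x-x_l)^{-2}$, and consider
\[
t_1=\epsilon^2z_1^2=\tilde G(x_1),\quad
t_2=\epsilon(z_1^2-z_2^2)=\frac{\tilde G(x_1)-\tilde G(x_2)}{x_1-x_2},\quad
t_l=z_l^2\ \ (l\ge3).
\]
These linear forms in $G$ are holomorphic at $\xi^0$, and they are independent there by Hermite interpolation. So $\Psi$ extends if and only if $\Phi$, written as a polynomial in the $t_l$, has bounded coefficients.

By (H2), $\epsilon q^{-1/2}$ tends to a constant $c\ne0$. The values of the $t_l$ at $z+q^{-1/2}\Lambda\mathbf v_{12}$ therefore tend to
\[
c^2\Lambda^2,\quad 2c\Lambda(z_1-z_2),\quad z_3^2,\ \dots,\ z_N^2 .
\]
Thus bounded coefficients imply (iii). Moreover, these limits are algebraically independent. Hence there are finitely many points $(z,\Lambda)$ at which the monomials of degree $\beta$ in the $t_l$ form a square matrix with invertible limit. Condition (iii) at these points bounds the coefficients.
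\end{proof}

\subsection{Isomorphism}

Let $\cA=\bigoplus\cA_{\alpha,\beta}$ be the ring of polynomials in $(F,G)\in V_N\oplus V_{2r+2}$ that are unchanged when an element of $FV_{r-1}$ is added to $G$. Here $\alpha$ and $\beta$ are the degrees in $F$ and $G$.

\begin{thm}\label{thm:iso}
The map $\varphi\mapsto\Psi$ is multiplicative and gives isomorphisms
\[
R^{(r)}_{k,m}\cong\bigl(\cA_{h-2\beta,\beta}\otimes\bbC[V_{r-1}]_h\bigr)^{\SL_2(\bbC)},\qquad h=rk/2,\quad\beta=m/2 .
\]
\end{thm}
\begin{proof}
By Lemma~\ref{lem:Phi} and the properties of \eqref{eq:mass}, the functions satisfying (i) and (ii) correspond bijectively to the holomorphic functions $\Psi$ on $X\times V_{2r+2}$ with the following properties. They are homogeneous polynomials of degree $\beta$ in $G$ modulo $F$. They are invariant under $\SL_2(\bbC)\times S_N\times S_{r-1}$. They are homogeneous in $\xi_i$, of degree $h-2\beta$ for $i\le N$ and of degree $h$ for $i>N$.

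The points of $(\bbC^2)^{2r+2}$ that are neither cusps nor in $X$ form a set of codimension two. By Lemma~\ref{lem:cusp} and Hartogs' theorem, (iii) holds if and only if $\Psi$ is entire, which by homogeneity means that it is a polynomial. Finally, a symmetric polynomial in $\xi_1,\dots,\xi_N$ that is homogeneous of degree $\alpha$ in each is the same thing as a form of degree $\alpha$ in the coefficients of $F$. The same holds for $H$. (For $r=1$ we have $H=1$ and $\bbC[V_0]_h\cong\bbC$.)
\end{proof}

\subsection{Rank one}

Here we deduce the main theorem of \cite{Sakai}. We write $\zeta_1,\dots,\zeta_4$ for the variables of that paper and put
\[
z=(\zeta_4+\zeta_3,\ \zeta_4-\zeta_3,\ \zeta_1+\zeta_2,\ \zeta_1-\zeta_2).
\]
Sign changes of the $z_i$ are then reflections in $W(D_4)$, and the transpositions $(12)$, $(13)$ are the reflections in $\zeta_3=0$ and $\zeta_1+\zeta_2=\zeta_3+\zeta_4$. Take $A=\{1,2\}$, $B=\{2,3\}$ as the fixed basis modulo $2$. Then $\rho$ sends these transpositions to $\tau\mapsto\tau+1$ and $\tau\mapsto-1/\tau$.

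It follows that Sakai's group $\SL_2(\bbZ)\times_{S_3}W(F_4)$ is generated by $\cG_1$ and $W(D_4)$. The vector $\mathbf v_{12}$ points in the direction of $\zeta_4$, so (iii) for type $(1,2)$ is his cusp condition. The other types follow from it by (ii). Thus the $D_4$ triality invariants are exactly the $W(D_4)$-invariant elements of $R^{(1)}$. They form a proper subring: the resultant of $F$ and $G$ is $\prod z_i^2$ times a function of $\tau$, and is not $W(D_4)$-invariant.

\begin{cor}[Sakai]\label{cor:sakai}
The $W(D_4)$-invariant elements of $R^{(1)}$ form a ring isomorphic to $\bbC[V_3\oplus V_2\oplus\bbC^2]^{\SL_2(\bbC)}$.
\end{cor}
\begin{proof}
Identify $V_4$ with the traceless symmetric $3\times3$ matrices, by restricting quadratic forms to the conic $X_1^2+X_2^2+X_3^2=0$. Define $\Theta:V_4\oplus V_4\to V_2\oplus V_3$, $(F,G)\mapsto(f,g)$, by
\[
4\det(x-uF-G)=4x^3-f(u)x-g(u).
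\]
Adding a multiple of $F$ to $G$ translates $u$. If $f=g=0$, every member of the pencil has a triple root. By Bertini's theorem $F$ and $G$ then have a common triple root, so $(F,G)$ is in the null cone. By Hilbert's theorem, $\bbC[V_4\oplus V_4]^{\SL_2(\bbC)}$ is integral over the ring generated by the seven coefficients of $f,g$. It has dimension seven, so $\Theta$ is dominant.

If $F$ has distinct roots, we may take $F=\mathrm{diag}(e_1,e_2,e_3)$. Put $s_1^2=e_2-e_3$, and cyclically. The roots of $F$ are $(s_1,s_2,s_3)$, $(s_1,-s_2,-s_3)$, $(-s_1,s_2,-s_3)$, $(-s_1,-s_2,s_3)$. They are permuted by rotations fixing $F$, so the $z_i^2$ are the values of $G$ at these vectors times a common constant $c/4\ne0$. Put
\begin{align*}
\mu_0&=z_1^2+z_2^2+z_3^2+z_4^2,&\mu_1&=z_1^2+z_2^2-z_3^2-z_4^2,\\
\mu_2&=z_1^2-z_2^2+z_3^2-z_4^2,&\mu_3&=z_1^2-z_2^2-z_3^2+z_4^2.
\end{align*}
Then $\mu_0=c\sum s_i^2G_{ii}$ and $\mu_1=2cs_2s_3G_{23}$, and cyclically. With $W_i=x-e_iu-G_{ii}$ we have $\sum s_i^2W_i=-\mu_0/c$, and so $\det(x-uF-G)$ equals
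\[
W_1W_2W_3-\frac1{(2cs_1s_2s_3)^2}\Bigl(\sum_{i=2,3}s_i^2W_i(\mu_i^2-\mu_1^2)+\frac{\mu_1\mu_2\mu_3-\mu_0\mu_1^2}{c}\Bigr).
\]
The terms of degree two in $(x,u)$ determine the $G_{ii}$, and $\mu_0$ determines the $G_{ii}$ modulo $F$. Hence, for fixed $F$, knowing $(f,g)$ up to translation of $u$ is equivalent to knowing the four quantities
\begin{gather*}
\mu_0=2I_2,\qquad \mu_{2,3}^2-\mu_1^2=16I_4\pm32\tilde I_4-4I_2^2,\\
\mu_1\mu_2\mu_3-\mu_0\mu_1^2=32I_2I_4-64I_6-8I_2^3 .
\end{gather*}
Here $I_2,I_4,I_6$ are the elementary symmetric functions of the $\zeta_i^2$, and $\tilde I_4=\prod\zeta_i$. The four quantities generate $\bbC[\zeta]^{W(D_4)}$.

Consequently every semiinvariant of $(f,g)$, that is, every polynomial invariant under translation of $u$, pulls back to a $W(D_4)$-invariant element of $R^{(1)}$. Conversely, such an element is constant on the general fibers of $\Theta$, because the leading coefficients of $f,g$ determine the orbit of $F$. It is therefore a rational function of $(f,g)$. It is a polynomial by integrality, and it is translation invariant. Semiinvariants and covariants form isomorphic rings by Roberts' theorem \cite{Roberts}.
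\end{proof}

\subsection{Rank two}

For $r=2$ the form $H$ is linear. Theorem~\ref{thm:iso} then identifies $R^{(2)}_{k,m}$ with the covariants of order $k$ and degrees $(k-m,m/2)$ of a quintic $F$ and a sextic $G$ taken modulo $F$. The following criterion singles out the holomorphic Siegel modular forms among them. It is modeled on the criteria for one sextic in \cite{Igusa,CFG}.

\begin{prop}\label{prop:hol}
Write $F(u,1)=\sum F_iu^i$ and $G(u,1)=\sum G_ju^j$. Define $F_\epsilon$ and $G_\epsilon$ by multiplying $F_i$ by $\epsilon^{\max(3-i,0)}$ and $G_j$ by $\epsilon^{\max(4-j,0)}$. Then $\varphi\in R^{(2)}_{k,m}$ is holomorphic on $\bbH_2\times\bbC^5$ if and only if $\epsilon^{\lceil k/2\rceil}$ divides $\Psi(F_\epsilon,G_\epsilon,H)$.
\end{prop}
\begin{proof}
Let $F,H$ be general. Three roots of $F_\epsilon$ have the form $\epsilon t_i+O(\epsilon^2)$ with distinct $t_i$, and the other two tend to distinct nonzero numbers $x_i$. By \eqref{eq:mass} the corresponding $z_i^2$ tend to nonzero multiples of $\sum_{j\le4}G_jt_i^j$ and of $\sum_{j\ge4}G_jx_i^j$, respectively. These five linear forms are independent. So the divisibility condition says that the coefficients of $\Phi$ are $O(\epsilon^{k/2})$ along the family $y^2=F_\epsilon H$.

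This family is the standard degeneration to two elliptic curves \cite{Igusa,Fay}. In it, $\det\Omega$ is $\epsilon^{-1/2}$ times a unit, and $\tau$ sweeps out a neighborhood of a point of the product divisor, with $\epsilon^{1/2}$ as a local equation. The condition therefore says that $\varphi$ extends holomorphically there. By Thullen's theorem it then extends across the whole component.

The $\Gamma(2)$-orbits of components of the product divisor correspond to the ten partitions of the branch points into two triples. The group $S_5$ permutes these transitively, so (ii) takes care of the other components.
\end{proof}

\section{Generators}\label{sec:gen}

\subsection{Leading coefficients}

We now determine the structure of $\cA$. Put $y_i=G(\xi_i)$ for $i\le N$. An element $\Psi\in\cA_{\alpha,\beta}$ has a unique expansion $\sum_{|\mu|=\beta}C_\mu y^\mu$. Each $C_\mu$ is a rational function of $\xi_1,\dots,\xi_N$, homogeneous of degree $\alpha-(2r+2)\mu_i$ in $\xi_i$, with poles only along the brackets.

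Let $\lambda$ be the lexicographically greatest exponent that occurs in $\Psi\ne0$. By symmetry $\lambda_1\ge\dots\ge\lambda_N$. We call
\[
P=C_\lambda\prod_{i<j}[\xi_i,\xi_j]^{\lambda_i-\lambda_j}
\]
the \emph{leading coefficient} of $\Psi$. It is multiplicative in $\Psi$. Its degree in $\xi_i$ is $\delta_i=\alpha-(2r+2)\lambda_i+\sum_j|\lambda_i-\lambda_j|$. With $c_j=\lambda_j-\lambda_{j+1}$ and $\lambda_{N+1}=0$, this gives
\begin{equation}\label{eq:delta}
\delta_1=\alpha-\beta-(r-1)\lambda_1,\qquad\delta_{j+1}=\delta_j+(r-1+2j)c_j .
\end{equation}

Let $\cP_{\alpha,\lambda}$ be the space of polynomials that are homogeneous of degree $\delta_i$ in $\xi_i$ and invariant under the permutations fixing $\lambda$. It is zero if $\delta_1<0$. Otherwise, let the blocks of equal entries of $\lambda$ have sizes $n_1,\dots,n_s$, and let $l_b$ be the value of $\delta_i$ on the $b$th block. Then, as an $\SL_2(\bbC)$-module,
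\begin{equation}\label{eq:P}
\cP_{\alpha,\lambda}\cong\Sym^{n_1}V_{l_1}\otimes\dots\otimes\Sym^{n_s}V_{l_s}.
\end{equation}

\begin{lem}\label{lem:lead}
The leading coefficient $P$ belongs to $\cP_{\alpha,\lambda}$.
\end{lem}
\begin{proof}
We must show that $C_\lambda$ has a pole of order at most $\lambda_i-\lambda_j$ along $[\xi_i,\xi_j]=0$, for $i<j$. Take $\xi_l=(x_l,1)$, and let $\cO$ be the local ring of the divisor $x_i=x_j$.

Let $B(y_i,y_j)$ be the coefficient of $\prod_{l\ne i,j}y_l^{\lambda_l}$ in $\Psi$. It is a form of degree $\lambda_i+\lambda_j$. By maximality of $\lambda$ and symmetry, neither variable occurs in it with exponent above $\lambda_i$. Hence $B=(y_iy_j)^{\lambda_j}B'$, where $B'$ has degree $\lambda_i-\lambda_j$.

Put $w=(y_i-y_j)/(x_i-x_j)$. The linear forms $w$ and $y_l$ $(l\ne i)$ in $G$ are defined over $\cO$ and stay independent on the divisor. So $B\in\cO[y_j,w]$. Both $y_j$ and $y_i=y_j+(x_i-x_j)w$ are primitive in this ring, so $B'\in\cO[y_j,w]$ by Gauss's lemma. Now $C_\lambda$ is the value of $B'$ at $y_j=0$, $w=1/(x_i-x_j)$, and the bound follows.
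\end{proof}

\begin{lem}\label{lem:mult}
Let $F_1,\dots,F_s$ be generic binary forms of positive degrees $n_1,\dots,n_s$. Let $l_0=0\le l_1$, and let $l_{b+1}-l_b\ge n_b$ for $1\le b<s$. Then the polynomials of multidegree $(l_1,\dots,l_s)$ in these forms are spanned by the products $\prod_bQ_b(F_bF_{b+1}\cdots F_s)$, where $Q_b$ is homogeneous of degree $l_b-l_{b-1}$.
\end{lem}
\begin{proof}
We use induction on $s$, the case $s=1$ being trivial. Multiplication of forms is a finite map $\pi$ from $Y=\prod\bbP^{n_b}$ to $\bbP=\bbP^{n_1+\dots+n_s}$, with $\pi^*\cO(1)=\cO(1,\dots,1)$. Put $l'_b=l_b-l_1$ and $\mathcal E=\pi_*\cO(l'_1,\dots,l'_s)$. By induction, the products over $b\ge2$ span $H^0(\mathcal E)$. It remains to prove that
\[
H^0(\cO_\bbP(l_1))\otimes H^0(\mathcal E)\to H^0(\mathcal E(l_1))
\]
is onto. By the Castelnuovo--Mumford lemma it suffices that
\[
H^i(\mathcal E(-i))=H^i\bigl(Y,\cO(l'_1-i,\dots,l'_s-i)\bigr)=0\qquad(i>0).
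\]

The indices $b$ with $l'_b<i$ form an initial segment $\{1,\dots,t\}$, with $t\ge1$. By the K\"unneth formula, nonvanishing would require $i=n_1+\dots+n_t$ and $l'_t-i\le-n_t-1$. This contradicts $l'_t\ge n_1+\dots+n_{t-1}$.
\end{proof}

\subsection{Sylvester sums and dimension formula}

Let $1\le j\le N$, and let $Q$ be a symmetric polynomial in $N-j$ vectors, homogeneous of degree $r-1+2j$ in each. Define the \emph{Sylvester sum}
\[
\mathrm{Syl}_j(Q)=\sum_{I\subset\{1,\dots,N\},\ |I|=j}\frac{Q\bigl((\xi_l)_{l\notin I}\bigr)\prod_{i\in I}G(\xi_i)}{\prod_{i\in I,\ l\notin I}[\xi_i,\xi_l]} .
\]
It is symmetric, and has degree $r-1+j$ in each $\xi_i$. Its product with $\prod_{i<l}[\xi_i,\xi_l]$ is an alternating polynomial, so it has no poles. Hence $\mathrm{Syl}_j(Q)\in\cA_{r-1+j,j}$. Its leading exponent is $(1^j,0^{N-j})$ and its leading coefficient is $Q(\xi_{j+1},\dots,\xi_N)$. Up to sign, $\mathrm{Syl}_N(1)$ is the resultant of $F$ and $G$.

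\begin{thm}\label{thm:gen}
The ring $\cA$ is generated by the coefficients of $F$ and the Sylvester sums. As an $\SL_2(\bbC)$-module, $\cA_{\alpha,\beta}\cong\bigoplus_\lambda\cP_{\alpha,\lambda}$, where $\lambda$ runs over the partitions of $\beta$ with at most $N$ parts.
\end{thm}
\begin{proof}
Filter $\cA_{\alpha,\beta}$ by the leading exponent. The filtration is $\SL_2(\bbC)$-stable, and by Lemma~\ref{lem:lead} its graded piece at $\lambda$ embeds equivariantly in $\cP_{\alpha,\lambda}$.

Suppose $\delta_1\ge0$. Multiply together $\delta_1$ coefficients of $F$ and, for each $j$, $c_j$ sums of type $\mathrm{Syl}_j$. By \eqref{eq:delta} such a product lies in $\cA_{\alpha,\beta}$ and has leading exponent $\lambda$. Factor $F=F_1\cdots F_s$ according to the blocks of $\lambda$. The leading coefficients of our products span the same space as the products in Lemma~\ref{lem:mult}. That lemma applies, because for $j=n_1+\dots+n_b<N$ we have $l_{b+1}-l_b\ge2j\ge n_b$. So these leading coefficients span $\cP_{\alpha,\lambda}$. Both assertions follow by induction on $\lambda$.
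\end{proof}

\begin{cor}\label{cor:dim}
The ring $R^{(r)}$ is finitely generated. Each of its elements is a polynomial in the Sylvester sums and the coefficients of $F$ and $H$. With \eqref{eq:delta} and \eqref{eq:P},
\[
\dim R^{(r)}_{k,m}=\sum_\lambda\dim\bigl(\cP_{h-2\beta,\lambda}\otimes\Sym^hV_{r-1}\bigr)^{\SL_2(\bbC)},
\]
where $\lambda$ runs over the partitions of $\beta$ with at most $r+3$ parts and $(r-1)\lambda_1\le h-3\beta$.
\end{cor}
\begin{proof}
The conditions $h=\alpha+2\beta$ and $2h\in r\bbZ$ express invariance under a diagonalizable group. So $R^{(r)}$ is the invariant ring of a reductive group acting on the finitely generated ring $\cA\otimes\bbC[V_{r-1}]$. The rest follows from Theorems~\ref{thm:iso} and \ref{thm:gen}.
\end{proof}

The next statement extends the bound $k\ge3m$ of \cite{Sakai} to all ranks.

\begin{cor}\label{cor:bound}
If $R^{(r)}_{k,m}\ne0$, then $k\ge\frac{4(r+2)}{r(r+3)}m$ for $r\ne2$, and $k\ge\frac{23}{14}m$ for $r=2$. In each case equality is attained with $m>0$.
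\end{cor}
\begin{proof}
A contributing $\lambda$ has $\lambda_1\ge\beta/N$, so $h\ge3\beta+(r-1)\beta/N$. This is the first bound. For $r=1$ it is attained by the resultant of $F$ and $G$. For $r\ge3$ it is attained by $\mathrm{Res}(F,G)^{r(r-2)}\,\mathrm{disc}(H)^{r(2r+4)}$.

For $r=2$ the module $\cP_{\alpha,\lambda}$ must contain $V_h$, so $\sum\delta_i\ge h$. Put $c_0=\delta_1$. Summing over $0\le j\le5$, we have
\[
\beta=\sum jc_j,\qquad h=\sum(3j+1)c_j,\qquad\sum\delta_i=\sum(5-j)(2j+1)c_j .
\]
Therefore
\[
4(7h-23\beta)=\Bigl(\sum\delta_i-h\Bigr)+2\sum(j-3)(j-4)c_j\ge0 .
\]
If $c_3=c_4=1$ and the other $c_j$ vanish, then $\beta=7$ and $h=\sum\delta_i=23$. The highest component of $\cP_{\alpha,\lambda}$ is then $V_h$, so equality is attained.
\end{proof}

\section{Triality invariants of signature $(2,14)$}\label{sec:K3}

\subsection{Definitions}

Let $L=\mathrm{II}_{2,10}\oplus D_4(-1)$. Let $\cD$ be one component of the cone
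\[
\{Z\in L\otimes\bbC\mid Z\cdot Z=0,\ Z\cdot\bar Z>0\},
\]
and let $\OL$ be the group of isometries of $L$ preserving it. This group permutes the nonzero classes $\chi_1,\chi_2,\chi_3$ of $L^*/L$. The resulting map $\OL\to S_3$ is onto, since $W(F_4)$ acts on the summand $D_4(-1)$. Denote its kernel by $\tO$.

Let $\cH_i\subset\cD$ be the union of the hyperplanes $\nu^\perp$ with $\nu\in\chi_i$ and $\nu\cdot\nu=-1$, and let $\cH=\bigcup\cH_i$. Let $\cD'$ be the set of points of $\cD$ lying on at most one of these hyperplanes. Its complement has codimension at least two.

In terms of the Jacobi theta constants, put
\[
e_1(\tau)=\tfrac1{12}(\vartheta_3^4+\vartheta_4^4),\quad
e_2(\tau)=\tfrac1{12}(\vartheta_2^4-\vartheta_4^4),\quad
e_3(\tau)=-\tfrac1{12}(\vartheta_2^4+\vartheta_3^4).
\]
Then $\lambda(\tau)=(e_2-e_3)/(e_1-e_3)$ is the modular lambda function. The rule $e_{\sigma(i)}(\gamma\tau)=J(\gamma,\tau)^2e_i(\tau)$ defines a surjection $\SL_2(\bbZ)\to S_3$, $\gamma\mapsto\sigma$, with kernel $\Gamma(2)$. Set $\cG_L=\SL_2(\bbZ)\times_{S_3}\OL$. The following proposition is proved in the next subsection.

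\begin{prop}\label{prop:lambda}
There is a unique $\tO$-invariant meromorphic function $\lambda_L$ on $\cD$, homogeneous of degree $0$, with
\[
\mathrm{div}\,\lambda_L=\cH_1-\cH_2,\qquad\mathrm{div}(1-\lambda_L)=\cH_3-\cH_2 .
\]
The group $\cG_L$ acts on the covering space
\[
\cX=\{(\tau,Z)\in\bbH_1\times(\cD\setminus\cH)\mid\lambda(\tau)=\lambda_L(Z)\}
\]
of $\cD\setminus\cH$.
\end{prop}

\begin{dfn}
A \emph{triality invariant of $L$} of weight $k\in\bbZ$ and degree $m\in\bbZ$ is a holomorphic function $\varphi$ on $\cX$ such that:
\begin{itemize}
\item[(i)] $\varphi(\tau,cZ)=c^m\varphi(\tau,Z)$ for $c\in\bbC^*$.
\item[(ii)] $\varphi(\gamma\tau,wZ)=J(\gamma,\tau)^k\varphi(\tau,Z)$ for $(\gamma,w)\in\cG_L$.
\item[(iii)] $\varphi$ stays bounded as $e^{2\pi i\tau}\to0$ and $Z$ tends to a point of $\cH_1\cap\cD'$.
\end{itemize}
\end{dfn}

\subsection{Elliptic K3 surfaces and period map}

We use the following standard facts (see \cite[Ch.~7 and 11]{Huybrechts}, \cite{Dolgachev} and \cite[\S2]{NU}).
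\begin{itemize}
\item[(K1)] Let $(\hat f,\hat g)\in V_8\oplus V_{12}$ satisfy $\hat f^3\ne27\hat g^2$, and suppose that at no point of $\bbP^1$ do they vanish to orders at least $4$ and $6$. Then the minimal resolution of $y^2=4x^3-\hat fx-\hat g$ is an elliptic K3 surface with a section and the $2$-form $(v\,du-u\,dv)\wedge dx/y$. Every such surface with a nonzero $2$-form arises in this way. The isomorphisms preserving fibration, section and $2$-form come from $\SL_2(\bbC)$.
\item[(K2)] The complement of the section and the fiber in $H^2$ is isometric to $T=\mathrm{II}_{2,18}$. Its roots orthogonal to the $2$-form make up a root system whose irreducible components correspond to the reducible fibers. Type $D_{4+b}$ corresponds to a fiber $\mathrm I_b^*$.
\item[(K3)] Every $Z\in T\otimes\bbC$ with $Z\cdot Z=0$ and $Z\cdot\bar Z>0$ is a period. An isometry between two such complements that matches the $2$-forms is induced by an isomorphism of elliptic surfaces, after composition with an element of the Weyl group of the root system in (K2).
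\end{itemize}

Choose $D\cong D_4(-1)$ in a summand $E_8(-1)$ of $T$. Its complement in $T$ is $L$, and gluing identifies $D^*/D$ with $L^*/L$. Every element of $\OL$ extends to an isometry of $T$ preserving $D$, and elements of $\tO$ extend by the identity on $D$. Every sublattice of $T$ of type $D_4$ is primitive, so all of them are equivalent to $D$ by \cite[Theorem~1.14.4]{Nikulin}.

Let $S=V_6\oplus V_9$, with $f=\sum a_iu^{6-i}v^i$ and $g=\sum b_ju^{9-j}v^j$. We embed $S$ in $V_8\oplus V_{12}$ by $(\hat f,\hat g)=(v^2f,v^3g)$. Let $S'\subset S$ be the set where (K1) applies and $v^2\nmid f^3-27g^2$. Its complement has codimension at least two. The fiber at $v=0$ has type $\mathrm I_0^*$ on the subset $S^0\subset S'$ where $a_0^3\ne27b_0^2$, and type $\mathrm I_1^*$ on $S'\setminus S^0$.

Let $\tS\to S$ be the $S_3$-cover obtained by adjoining $e=(e_1,e_2,e_3)$ with
\[
4x^3-a_0x-b_0=4(x-e_1)(x-e_2)(x-e_3).
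\]
It is an affine space of dimension $17$. Let $\tS'$ and $\tS^0$ be the preimages of $S'$ and $S^0$.

The stabilizer $B\subset\SL_2(\bbC)$ of the point $v=0$ acts on $\tS$. Its unipotent subgroup $U$ translates $u$, and its torus acts by
\begin{equation}\label{eq:torus}
e\mapsto t^2e,\qquad a_i\mapsto t^{4-2i}a_i,\qquad b_j\mapsto t^{6-2j}b_j .
\end{equation}
The group $B/\{\pm1\}$ acts freely on $\tS'$. Slices are obtained by setting one $e_i$ equal to $1$, together with $a_1=0$ (where $a_0\ne0$) or $b_1=0$ (where $b_0\ne0$). So $\tS'/B$ is a manifold of dimension $15$, and $S'/B$ is normal.

\begin{lem}\label{lem:period}
Periods give an $S_3$-equivariant biholomorphism $\tS'/B\to\cD'/\tO$, which maps $\tS^0/B$ onto $(\cD\setminus\cH)/\tO$.
\end{lem}
\begin{proof}
\emph{Step 1: a bijection $S'/B\to\cD'/\OL$.} For $Z\in\cD$, consider the roots of $T$ orthogonal to $Z$, and let $R(Z)$ be the irreducible component containing the roots of $D$. A root orthogonal to $Z$ that lies neither in $L$ nor in $D$ has the form $\nu+\nu'$, with $\nu\in L^*$ and $\nu'\in D^*$ both of norm $-1$. Every $\nu\in L^*\cap Z^\perp$ of norm $-1$ occurs in such a root, and these roots belong to $R(Z)$.

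If $Z\notin\cH$, it follows that $R(Z)=D_4$. If $Z\notin\cD'$, then $R(Z)$ has rank at least six. If $Z$ lies on exactly one hyperplane $\nu^\perp$, then every root of $L\cap Z^\perp$ is orthogonal to $\nu$, since its reflection preserves $\{\pm\nu\}$. In that case $R(Z)=D_5$.

Given $s\in S'$, let $R_s$ be the root lattice of the fiber at $v=0$. Choose a marking for which $D\subset R_s$ and the period $Z$ lies in $\cD$. Then $Z\in\cD'$. The sublattices $D_4\subset D_5$ are conjugate under $W(D_5)$, which fixes the period, so $Z$ is well defined modulo $\OL$. The resulting map is onto by (K1)--(K3). It is injective by (K3) and (K1): the extension of $w\in\OL$ takes $R(Z)$ to $R(wZ)$, so the induced isomorphism respects the fibers at $v=0$.

\emph{Step 2: this bijection is biholomorphic.} Let $s_0\in S'$. After a finite surjective base change, with irreducible base, the surfaces near $s_0$ have a simultaneous resolution \cite{Artin}. Mark this family, so that its period $Z(s)\in T\otimes\bbC$ is holomorphic. The exceptional curves over $v=0$ stay in a neighborhood that retracts onto those of the central surface. Hence $R_s\subset R_{s_0}$.

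There are finitely many sublattices of type $D_4$ in $R_{s_0}$, and each $Z(s)$ is orthogonal to one of them. By irreducibility, a single one is orthogonal to every $Z(s)$, and we may take it to be $D$. As $R_{s_0}$ has rank at most five, $D$ is not orthogonal to $R_s$. So $D\subset R_s$ by (K2), and $Z(s)$ represents the map of Step~1. That map is thus holomorphic after a finite base change, and hence holomorphic. A holomorphic bijection between normal spaces of the same pure dimension is biholomorphic.

\emph{Step 3: the covers.} In a fiber $\mathrm I_0^*$, the three simple components that miss the section correspond to the roots $e_1,e_2,e_3$. They also correspond to the three nonzero classes of $D^*/D$, on which $W(D_4)$ acts trivially. Using only markings that match $e_i$ with $\chi_i$, Steps 1 and 2 give an $S_3$-equivariant biholomorphism $\tS^0/B\to(\cD\setminus\cH)/\tO$. Now $\tS'/B$ and $\cD'/\tO$ are finite normal covers of the same space, isomorphic outside a divisor. The isomorphism extends by uniqueness of normalization.
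\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lambda}]
Let $\lambda_L$ be the pullback to $\cD'$ of $(e_2-e_3)/(e_1-e_3)$. It extends meromorphically across the codimension two set $\cD\setminus\cD'$. The scaling
\begin{equation}\label{eq:scale}
(e,f,g)\mapsto(c^2e,c^4f,c^6g)
\end{equation}
replaces $Z$ by $c^{-1}Z$, so $\lambda_L$ has degree $0$.

Let $Z$ be a general point of $\nu^\perp\subset\cH_1$. Its stabilizer in $\OL$ is generated by the reflection $x\mapsto x+2(x\cdot\nu)\nu$, which exchanges $\chi_2$ and $\chi_3$. So $\cD'\to\cD'/\tO$ is a local isomorphism at $Z$, and the point $(e_1:e_2:e_3)$ is fixed by $(23)$. Two of the $e_i$ are equal, which forces $e_2=e_3$. Thus $\cH_1$ is the pullback of the smooth divisor $e_2=e_3$, with multiplicity one. The same holds cyclically, and this gives both divisors.

The ratio of two functions with the stated properties is a modular form of weight $0$. It is constant by the Koecher principle, and it equals $1$ on $\cH_3$. The action of $\cG_L$ on $\cX$ comes from the $S_3$-equivariance in Lemma~\ref{lem:period}.
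\end{proof}

\subsection{Isomorphism}

\begin{thm}\label{thm:K3}
The bigraded ring of triality invariants of $L$ is isomorphic to
\[
\bbC[V_6\oplus V_9]^U\cong\bbC[V_6\oplus V_9\oplus\bbC^2]^{\SL_2(\bbC)} .
\]
A covariant of degrees $(d_a,d_b)$ in $(f,g)$ and of order $\omega$ corresponds to a triality invariant of weight $k=\omega-2d_a-3d_b$ and degree $m=\omega-6d_a-9d_b$.
\end{thm}
\begin{proof}
By \eqref{eq:torus}, a point of $\tS'/U$ is a point of $\tS'/B$ together with a vector $e$ representing its ratio $(e_1:e_2:e_3)$. Let $\SL_2(\bbZ)$ act on $\bbC^*\times\bbH_1$ by $(t,\tau)\mapsto(t/J(\gamma,\tau),\gamma\tau)$. Then $(t,\tau)\mapsto t^2e(\tau)$ identifies the quotient by $\Gamma(2)$ with the set of triples of distinct numbers with sum zero. Lemma~\ref{lem:period} now gives an $S_3$-equivariant isomorphism
\[
(\bbC^*\times\cX)/(\Gamma(2)\times\tO)\cong\tS^0/U .
\]
Put $\Phi=t^k\varphi(\tau,Z)$. This identifies the holomorphic functions satisfying (ii) with the holomorphic functions on $\tS^0$ that are invariant under $U\times S_3$ and have weight $k$ for \eqref{eq:torus}.

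The scaling \eqref{eq:scale} acts by $(t,\tau,Z)\mapsto(ct,\tau,c^{-1}Z)$. So (i) says that $\Phi$ has weight $k-m$ for \eqref{eq:scale}.

A sequence in $\tS^0/U$ converges to a point of $\tS'/U$ with $e_2=e_3$ exactly when it has a lift with $e^{2\pi i\tau}\to0$, $t\to t_0\ne0$ and $Z\to Z_0\in\cH_1\cap\cD'$. Hence, given the $S_3$-invariance, (iii) says that $\Phi$ extends holomorphically to $\tS'$. By Hartogs' theorem this is the same as extending to $\tS\cong\bbC^{17}$.

All weights in \eqref{eq:scale} are positive, so the extended function is a polynomial. It is symmetric in the $e_i$, and so lies in $\bbC[S]^U$. Conversely, every element of $\bbC[S]^U$ is a sum of elements that are homogeneous for both actions, and these give triality invariants. The second isomorphism is Roberts' theorem \cite{Roberts}.

Finally, consider a monomial of degrees $(d_a,d_b)$ in the $a_i,b_j$ whose indices add up to $p$. It has $k=4d_a+6d_b-2p$, $k-m=4d_a+6d_b$ and $\omega=6d_a+9d_b-2p$. This gives the stated grading.
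\end{proof}

A triality invariant of weight $0$ is a function of $Z$ alone, and it extends holomorphically to $\cD$ by (ii), (iii) and Hartogs' theorem. So the triality invariants of weight $0$ and degree $-l$ are exactly the modular forms of weight $l$ and trivial character for $\OL$.

\begin{cor}\label{cor:orth}
The ring of modular forms for $\OL$ is isomorphic to the ring spanned by the joint covariants of a sextic and a nonic whose degrees and order satisfy $\omega=2d_a+3d_b$. Such a covariant gives a form of weight $2\omega$.
\end{cor}

For example, there are no forms of positive weight below $8$. The spaces of weight $8$ and $10$ are spanned by the transvectants $(f,f)_4$ and $(f,g)_5$, respectively.

\end{document}
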